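\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\pref[1]{\widehat{#1}}
\newcommand\W{\mathsf{W}}
\newcommand\V{\mathsf{V}}
\newcommand\Wvert{\W_{\mathrm{vert}}}
\newcommand\Whor{\W_{\mathrm{hor}}}
\newcommand\WQ{\W_{\mathrm{QCat}_n}}
\newcommand\WR{\W_{\mathrm{Rezk}_n}}
\newcommand\Real{\operatorname{Real}}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ob{\operatorname{Ob}}
\newcommand\id{\mathrm{id}}
\newcommand\pr{\mathrm{pr}}
\newcommand\bx{\mathbin{\square}}
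\newcommand\bxp{\mathbin{\square'}}
\newcommand\clI{\mathcal{I}}
\newcommand\clJ{\mathcal{J}}
\newcommand\Dt{\widetilde{\Delta}}
\newcommand\ins[1]{T\langle #1\rangle}
\newcommand\insv[1]{T^{\vee}\langle #1\rangle}

\title[Higher quasi-categories and higher Rezk spaces]{A short comparison of
higher quasi-categories and higher Rezk spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ara's theorem that the localizer of Rezk
$\Theta_n$-spaces is the simplicial completion of the localizer of
$n$-quasi-categories, and of his two Quillen equivalences between these
models of $(\infty,n)$-categories. We use neither Rezk's theorem that
$\Theta_n$-spaces form a cartesian model category, nor Cisinski's theorems on
simplicial completion, nor any description of the fibrant objects. The proof
rests on the fact that the nerve of the free isomorphism is a retract of its
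double cone. The case $n=1$ is the theorem of Joyal and Tierney.
\end{abstract}

\maketitle

\section*{Introduction}

Joyal's category $\Theta_n$ supports two models of $(\infty,n)$-categories.
Rezk's model \cite{RezkTheta} consists of presheaves of spaces satisfying Segal
and completeness conditions. Ara's model \cite{Ara}, which modifies a proposal
of Cisinski and Joyal, consists of presheaves of sets, and its fibrant objects
are called $n$-quasi-categories. For $n=1$, these models are the complete
Segal spaces of~\cite{RezkCSS} and the quasi-categories, between which Joyal
and Tierney \cite{JT} found two Quillen equivalences. Ara extended their
result to every~$n$. He proved that the class of weak equivalences of the first
model is the simplicial completion, in the sense of Cisinski, of that of the
second, and he deduced the two Quillen equivalences
\cite[Theorems~8.3 and~8.4]{Ara}.

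His proof has three ingredients. The first is the theory developed by
Cisinski in~\cite{Cis}: anodyne extensions, simplicial completion and
regularity. The second is a study of the fibrations in three auxiliary model
categories, following Joyal and Tierney. It identifies the simplicial
completion with a localizer of ``formal Rezk spaces'', in which all the
projections $X\times J\to X$ are inverted, $J$ being the nerve of the free
isomorphism. In Rezk's model, only the projection $J\to\ast$ is inverted by
definition. The third ingredient, which closes this gap, is the main theorem
of \cite{RezkTheta} and~\cite{RezkCorr}: Rezk's model category is cartesian.
Later papers apply Ara's theorem \cite{Campbell} or the general part of his
argument \cite{Feller}, and we know of no other proof valid for all~$n$. For
$n=1$, Hebestreit and Steinebrunner \cite{HS} have a short proof of the related
statement that Rezk's nerve is fully faithful, carried out within
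$\infty$-category theory.

\smallskip

In this paper, we prove both of Ara's theorems without these three
ingredients. The main point is a direct proof that $T\times J\to T$ is a weak
equivalence of Rezk's model for every object $T$ of $\Theta_n$. We regard
$T\times J$ as the result of inserting a copy of~$J$ at each object of $T$. If
one inserts simplices instead, the result is again an object of $\Theta_n$,
which the Segal condition splits into a wedge. By induction on cells, the
splitting persists when one inserts double cones
$\Delta_0\star L\star\Delta_0$. Since $J$ is a retract of its double cone, a
single diagram then finishes the argument. In particular, we never decompose a
product of two cells.

The rest of the proof is formal. Two functors that preserve colimits and
monomorphisms are compared by comparing their values on representable
presheaves. Apart from textbook facts on model categories and Reedy
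categories, we import two results, both of which Ara also uses: Cisinski's
existence theorem, which defines the model structures in question, and the fact
that $\Theta_n$ is a skeletal Reedy category. No result of~\cite{Ara} is used.

\smallskip

What we believe to be new is the double cone argument of
Section~\ref{sec:J}. Its conclusion is a special case of Rezk's theorem. The
wedges appearing in it are analogues of the necklaces of Dugger and Spivak
\cite{DS}, and the insertion functor resembles Rezk's intertwining functor,
which inserts presheaves along the arrows instead of at the objects. The
lemmas of Section~\ref{sec:prelim} are standard, and Section~\ref{sec:comp} is
an elementary version, for skeletal categories, of ideas from
\cite[Section~2.3]{Cis}. We prove all these statements, so that the whole
argument is on the page.

\smallskip

\noindent\textbf{Organization of the paper.}
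Section~\ref{sec:prelim} lists the facts we import and draws some formal
consequences from them. Section~\ref{sec:def} recalls the localizers to be
compared. Section~\ref{sec:J} treats the projections $X\times J\to X$. The two
comparison theorems are proved in Section~\ref{sec:comp}.

\smallskip

\noindent\textbf{Notation.}
We write $\pref{A}$ for the category of presheaves of sets on a small
category~$A$, and we identify objects of $A$ with representable presheaves.
Given $X$ in $\pref{A}$ and $Y$ in $\pref{B}$, the presheaf $X\bx Y$ on
$A\times B$ is $(a,b)\mapsto X_a\times Y_b$. The pushout-product of two
morphisms $u$ and $v$ with respect to $\square$ is written $u\bxp v$. The
objects of $\Delta$ are the ordered sets $\Delta_k=\{0<\dots<k\}$. We evaluate
a simplicial set $K$ on any finite totally ordered set, with the convention
that $K(\varnothing)$ is a point. The join of simplicial sets is
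written~$\star$.

\section{Preliminaries}\label{sec:prelim}

The first three paragraphs of this section contain the general facts that we
take from the literature. The statements that follow serve to reduce questions
about presheaves to the representable case.

\begin{paragr}\label{par:loc}
An \emph{$A$-localizer} is a class $\W$ of morphisms of $\pref{A}$ such that
\begin{enumerate}
\item $\W$ has the 2-out-of-3 property;
\item $\W$ contains the \emph{trivial fibrations}, that is, the morphisms with
the right lifting property with respect to all monomorphisms;
\item the monomorphisms in $\W$ are stable under pushout and transfinite
composition.
\end{enumerate}
Every class of morphisms generates a smallest localizer, and a localizer
generated by a set is called \emph{accessible}. By
\cite[Theorem~1.4.3]{Cis}, the accessible $A$-localizers are exactly the
classes of weak equivalences of the cofibrantly generated model structures on
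$\pref{A}$ whose cofibrations are the monomorphisms.

The inverse image of a localizer under a functor preserving colimits and
monomorphisms satisfies (1) and (3). It is therefore a localizer as soon as it
contains the trivial fibrations.
\end{paragr}

\begin{paragr}\label{par:model}
Let $\W$ be an accessible $A$-localizer. All objects of the associated model
category are cofibrant. We will use the following facts (see \cite{Hir}
or~\cite{Hov}).
\begin{itemize}
\item[(M1)] A morphism is in $\W$ if and only if it is invertible in the
homotopy category.
\item[(M2)] An objectwise weak equivalence between two spans, each of which
has a monomorphism as its left leg, induces a weak equivalence of pushouts.
\item[(M3)] An objectwise weak equivalence between two continuous well-ordered
chains of monomorphisms induces a weak equivalence of colimits.
\item[(M4)] If $I$ is a presheaf with two given points and $X\times I\to X$ is
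in $\W$, then the two ends of any homotopy $X\times I\to Y$ are equal in the
homotopy category.
\end{itemize}
The last fact holds because the two inclusions $X\to X\times I$ are sections
of the same weak equivalence.
\end{paragr}

\begin{paragr}\label{par:Reedy}
A Reedy category is \emph{skeletal} (or Eilenberg--Zilber) if each of its
degree-lowering morphisms has a section and is determined by its set of
sections. The category $\Delta$ is skeletal, and so is a product of two
skeletal categories. In a skeletal category $A$, let $\delta_a:\partial a\to a$
be the inclusion of the subpresheaf of morphisms that factor through an object
of degree less than that of $a$. A presheaf has \emph{dimension $\le d$} if it
is generated by its elements over objects of degree $\le d$. The following two
facts are consequences of the Eilenberg--Zilber lemma.
\begin{itemize}
\item[(R1)] Every monomorphism of $\pref{A}$ is a transfinite composition of
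pushouts of morphisms~$\delta_a$. If its target has dimension $\le d$, only
objects $a$ of degree $\le d$ are needed \cite[Theorem~1.3.8]{CisBook}.
\item[(R2)] Let $\V$ be an accessible $B$-localizer, and consider the Reedy
model structure on the category $\pref{A\times B}$ of functors
$A^{\mathrm{op}}\to\pref{B}$. Its weak equivalences are the $f$ such that
every $f_{a,\bullet}$ is in $\V$, and its cofibrations are the monomorphisms
\cite[Sections~3 and~4]{BR}. It is cofibrantly generated, with generating
trivial cofibrations the $\delta_a\bxp v$, where $v$ runs through generating
trivial cofibrations for $\V$ \cite[Theorem~15.6.27]{Hir}.
\end{itemize}
When $B=\Delta$ and $\V$ is the class of weak homotopy equivalences, the weak
equivalences of~(R2) are called \emph{vertical equivalences}. They form an
accessible $(A\times\Delta)$-localizer~$\Wvert$.
\end{paragr}

For the next three statements, $A$ is a skeletal Reedy category and $\W$ is an
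accessible $C$-localizer, for some small category $C$.

\begin{lemma}\label{lem:ind}
Let $\alpha:F\to G$ be a natural transformation between functors
$\pref{A}\to\pref{C}$ that preserve monomorphisms and connected colimits. If
$\alpha_X$ is in $\W$ whenever $X$ is empty or representable, then $\alpha_X$
is in $\W$ for all $X$.
\end{lemma}

\begin{proof}
By (R1), (M2) and (M3), the conclusion holds for any $X$ built from
morphisms~$\delta_a$ such that $\alpha_{\partial a}$ is in $\W$. As
$\partial a$ has dimension less than the degree of $a$, induction on this
degree shows that every $\alpha_{\partial a}$ is in $\W$.
\end{proof}

\begin{lemma}\label{lem:Reedy}
Let $\V$ be an accessible $B$-localizer and let
$F:\pref{A\times B}\to\pref{C}$ preserve colimits and monomorphisms. Suppose
that $F(a\bx v)$ is in $\W$ for every object $a$ of $A$ and every $v$ in a set
of generating trivial cofibrations for $\V$. Then $F(f)$ is in $\W$ whenever
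all the $f_{a,\bullet}$ are in~$\V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ind}, the monomorphism $F(X\bx v)$ is in $\W$ for every $X$.
Now $F(a\bx v)$ is a pushout of $F(\partial a\bx v)$ followed by
$F(\delta_a\bxp v)$, so the latter is in $\W$. Thus $F$ is a left Quillen
functor for the model structure of~(R2). It preserves weak equivalences by Ken
Brown's lemma.
\end{proof}

\begin{coro}\label{cor:vert}
Let $F:\pref{A\times\Delta}\to\pref{C}$ preserve colimits and monomorphisms.
If $F(a\bx\Delta_k)\to F(a\bx\Delta_0)$ is in $\W$ for all $a$ and $k$, then
$F(\Wvert)\subset\W$.
\end{coro}

\begin{proof}
Fix $a$, and call a simplicial set $K$ good if $F(a\bx K)\to F(a\bx\Delta_0)$
is in $\W$. For $1\le r\le k$, any union of $r$ facets of $\Delta_k$ is good.
This follows from (M2) by induction on~$r$, since one of the facets meets the
union of the others in a union of $r-1$ facets of $\Delta_{k-1}$. Hence horns
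are good, $F(a\bx -)$ sends horn inclusions into $\W$, and
Lemma~\ref{lem:Reedy} applies.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $D$ be a cosimplicial set whose two cofaces $D_0\to D_1$ have disjoint
images. Then the functor $K\mapsto K\otimes D=\int^k K_k\times D_k$ sends
monomorphisms of simplicial sets to injections.
\end{lemma}

\begin{proof}
By (R1), it is enough to treat $\partial\Delta_k\to\Delta_k$ for $k\ge1$. Each
facet $P$ of $\Delta_k$ is a retract, so $D(P)$ is a subset of $D_k$. We must
show that, for distinct facets $P$ and $Q$, every $x$ in $D(P)\cap D(Q)$ comes
from $P\cap Q$. For $k=1$, there is no such $x$. For $k\ge2$, let $i$ and $l$
be the vertices omitted by $P$ and $Q$. After possibly exchanging $P$ and $Q$,
the vertex $i$ has a neighbour $i\pm1$ other than $l$. The monotone map
$e:\Delta_k\to\Delta_k$ moving $i$ to this neighbour and fixing the other
vertices is the identity on $P$ and sends $Q$ into $P\cap Q$. Hence $x=e(x)$
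lies in $D(P\cap Q)$.
\end{proof}

\section{The localizers}\label{sec:def}

This section recalls the definitions of \cite{Ara}. An integer $n\ge1$ is
fixed for the rest of the paper.

\begin{paragr}\label{par:theta}
We use Berger's inductive description of $\Theta_n$
\cite[Section~3]{BergerWreath}. The category $\Theta_0$ has one object $[0]$
and one morphism. An object of $\Theta_n$ is a list $T=[m](c_1,\dots,c_m)$ of
$m\ge0$ objects of $\Theta_{n-1}$, its \emph{labels}. A morphism
$[l](b_1,\dots,b_l)\to T$ consists of a monotone map
$\varphi:\Delta_l\to\Delta_m$ and of a morphism $b_h\to c_i$ for each pair
$(h,i)$ with $\varphi(h-1)<i\le\varphi(h)$. The object $[0]$ is terminal. The
category $\Theta_n$ is a skeletal Reedy category (see
\cite[Lemma~2.4 and Remark~2.5]{BergerNerve} or \cite[Section~4]{BR}).

The \emph{objects} of $T$ are the elements of $\{0,\dots,m\}=\Hom([0],T)$. The
functor $t:\Theta_n\to\Delta$ sending $T$ to $\Delta_m$ induces
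$t^*:\pref{\Delta}\to\pref{\Theta_n}$, and $t^*\Delta_k$ is represented by
$[k]([0],\dots,[0])$.
\end{paragr}

\begin{paragr}\label{par:spine}
A presheaf is \emph{bipointed} if it is given two points, its \emph{start} and
its \emph{end}. Objects of $\Theta_n$ and of $\Delta$ are bipointed by their
first and last objects. The \emph{wedge} $X\vee Y$ of two bipointed presheaves
is obtained by gluing the end of $X$ to the start of $Y$. If $T_1,\dots,T_r$
are objects of $\Theta_n$, their \emph{concatenation} $T_1\cdots T_r$ is
obtained by concatenating the lists of labels. It comes with a morphism
$T_1\vee\dots\vee T_r\to T_1\cdots T_r$ of presheaves.

Each object $T$ of $\Theta_n$ is canonically an iterated pushout of globes, and
its \emph{spine} $I_T$ is the same iterated pushout computed in
$\pref{\Theta_n}$. We denote by $\clI_n$ the set of spine inclusions $I_T\to T$.
The only property of spines that we need is immediate from this definition: the
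spine inclusion of $T_1\cdots T_r$ is the composite
\[
I_{T_1}\vee\dots\vee I_{T_r}\longrightarrow T_1\vee\dots\vee T_r
\longrightarrow T_1\cdots T_r .
\]
\end{paragr}

\begin{paragr}\label{par:J}
Let $\Dt_k$ be the simplicial nerve of the contractible groupoid with objects
$0,\dots,k$, and set $J=\Dt_1$. A morphism of simplicial sets $K\to\Dt_k$ is
the same as a map $K_0\to\{0,\dots,k\}$. Likewise, a morphism $X\to t^*\Dt_k$
of $\pref{\Theta_n}$ is the same as a map $X_{[0]}\to\{0,\dots,k\}$. It follows
that $t^*\Dt_k\to[0]$ is a trivial fibration. We write $j:t^*J\to[0]$ for the
case $k=1$. The presheaf $t^*J$ is the one denoted by $N_n(J)$ in~\cite{Ara}.

Let $\clJ_n$ be the set of cellular nerves of the $k$-fold suspensions, for
$0<k<n$, of the functor from the free isomorphism to the point. The nature of
these morphisms will play no role.
\end{paragr}

\begin{paragr}\label{par:two}
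Define $p^*X=X\bx\Delta_0$ for $X$ in $\pref{\Theta_n}$, and $q^*K=[0]\bx K$ for
$K$ in $\pref{\Delta}$. The functor $p^*$ preserves limits and colimits, and its
right adjoint is $i_0^*:X\mapsto X_{\bullet,0}$.

The \emph{localizer of $n$-quasi-categories} is the $\Theta_n$-localizer $\WQ$
generated by $\clI_n\cup\clJ_n$. It contains the trivial fibration $j$. The
\emph{localizer of Rezk $\Theta_n$-spaces} is the
$(\Theta_n\times\Delta)$-localizer $\WR$ generated by
\[ \Wvert\cup p^*(\clI_n\cup\{j\}\cup\clJ_n). \]
These are the definitions of \cite[5.17 and~8.1]{Ara}. Both localizers are
accessible.

Let $\Whor$ be the class of morphisms $f$ of $\pref{\Theta_n\times\Delta}$ such
that $f_{\bullet,k}$ is in $\WQ$ for all $k$. The \emph{simplicial completion}
of $\WQ$ is the localizer $\W_\Delta$ generated by $\Whor$ and by the
projections $Z\times q^*\Delta_1\to Z$, for $Z$ in
$\pref{\Theta_n\times\Delta}$.
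\end{paragr}

\section{Products with the free isomorphism}\label{sec:J}

We now show that $p^*$ sends $\WQ$ into $\WR$. It does so on generators by
definition, and the difficulty lies with the trivial fibrations.

\medskip

In this section, we view presheaves on $\Theta_n$ as objects of
$\pref{\Theta_n\times\Delta}$ by means of~$p^*$, and ``weak equivalence'' means
element of $\WR$. By (M2), a wedge of bipointed weak equivalences is a weak
equivalence.

\begin{lemma}\label{lem:wedge}
For objects $T_1,\dots,T_r$ of $\Theta_n$, the morphism
$T_1\vee\dots\vee T_r\to T_1\cdots T_r$ is a weak equivalence.
\end{lemma}

\begin{proof}
Apply the 2-out-of-3 property to the composite displayed in
paragraph~\ref{par:spine}.
\end{proof}

\begin{paragr}\label{par:ins}
Let $T=[m](c_1,\dots,c_m)$ be an object of $\Theta_n$ and let
$K=(K_0,\dots,K_m)$ be a list of simplicial sets. The presheaf obtained by
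\emph{inserting} $K_i$ at the object $i$ of $T$ is
\[
\ins{K}=T\times_{t^*\Delta_m}t^*(K_0\star\dots\star K_m).
\]
Explicitly, for $U$ in $\Theta_n$,
\[
\ins{K}_U=\coprod_{f:U\to T}\ \prod_{i=0}^m K_i\bigl(f^{-1}(i)\bigr),
\]
where $f^{-1}(i)$ is the ordered set of objects of $U$ that $f$ sends to $i$.
When all the $K_i$ are equal to one simplicial set, we write that simplicial
set in place of the list. Three properties can be read off the formula.
\begin{enumerate}
\item[(a)] The functor $\ins{-}$ preserves monomorphisms and connected colimits
in each variable. Indeed, as a functor of $K_i$, each summand is either
constant or a fixed set times an evaluation functor.
\item[(b)] We have $\ins{\Delta_0}=T$ and $\ins{J}=T\times t^*J$. Indeed, an
element of $\ins{J}_U$ is a morphism $U\to T$ together with a map from the
objects of $U$ to $\{0,1\}$.
\item[(c)] The presheaf $\ins{\Delta_{k_0},\dots,\Delta_{k_m}}$ is represented
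by the concatenation
\[
t^*\Delta_{k_0}\cdot[1](c_1)\cdot t^*\Delta_{k_1}\cdots[1](c_m)\cdot
t^*\Delta_{k_m}.
\]
Indeed, the new labels are terminal, so a morphism from $U$ to this object
amounts to a morphism $f:U\to T$ and monotone maps $f^{-1}(i)\to\Delta_{k_i}$.
\end{enumerate}
\end{paragr}

\begin{paragr}\label{par:gamma}
Suppose now that the $K_i$ are bipointed, and set
\[
\insv{K}=t^*K_0\vee[1](c_1)\vee t^*K_1\vee\dots\vee[1](c_m)\vee t^*K_m .
\]
There is a morphism
\[ \gamma_K:\insv{K}\longrightarrow\ins{K}, \]
natural with respect to bipointed morphisms. On $t^*K_i$, it is the inclusion
of the fibre of $\ins{K}\to T$ over the object $i$. On $[1](c_i)$, it is the
element formed by the inclusion $[1](c_i)\to T$, the end of $K_{i-1}$ and the
start of $K_i$. If all the $K_i$ are simplices, bipointed by their first and
last vertices, then $\gamma_K$ is a weak equivalence by~(c) and
Lemma~\ref{lem:wedge}.

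The \emph{double cone} of a simplicial set $L$ is
$L^\diamond=\Delta_0\star L\star\Delta_0$. It starts at the first cone point
and ends at the second.
\end{paragr}

\begin{lemma}\label{lem:cone}
For all simplicial sets $L_0,\dots,L_m$, the morphism
\[
\gamma:\insv{L_0^\diamond,\dots,L_m^\diamond}\longrightarrow
\ins{L_0^\diamond,\dots,L_m^\diamond}
\]
is a weak equivalence.
\end{lemma}

\begin{proof}
We have $\varnothing^\diamond=\Delta_1$ and $\Delta_k^\diamond=\Delta_{k+2}$, so
the assertion holds when each $L_i$ is empty or representable. The functor
$L\mapsto L^\diamond$ preserves monomorphisms and connected colimits. The same
is therefore true, in each variable $L_i$, of the target of $\gamma$, by~(a),
and of its source, which is obtained by gluing $t^*L_i^\diamond$ to a fixed
presheaf along the cone points. We conclude by applying Lemma~\ref{lem:ind} to
the variables $L_0,\dots,L_m$ in turn.
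\end{proof}

\begin{prop}\label{prop:key}
For every presheaf $X$ on $\Theta_n$, the projection $X\times t^*J\to X$ is a
weak equivalence.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ind}, we may assume that $X$ is an object $T$ of $\Theta_n$.
Let $J$ start and end at the vertex $0$. Since a morphism to $J$ is an
arbitrary map on vertices, the inclusion $J\to J^\diamond$ has a retraction $r$
sending both cone points to $0$. The bipointed morphisms
$J^\diamond\xrightarrow{r}J\to\Delta_0$ give, by~(b), a commutative diagram
\[
\xymatrix@C=3.5pc{
\insv{J^\diamond}\ar[r]\ar[d]_{\gamma_{J^\diamond}}^{\sim} &
\insv{J}\ar[r]^-{\sim}\ar[d]^{\gamma_J} &
\insv{\Delta_0}\ar[d]^{\gamma_{\Delta_0}}_{\sim}\\
\ins{J^\diamond}\ar[r]_-{\ins{r}} & T\times t^*J\ar[r]_-{\pr} & T\rlap{.}
}
\]
The marked arrows are weak equivalences: the left one by Lemma~\ref{lem:cone},
the right one by Lemma~\ref{lem:wedge}, and the top one because it is a wedge
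of identities and copies of $j$. Moreover, $\ins{r}$ has a section, because
$\ins{-}$ is functorial in all morphisms of simplicial sets, bipointed or not.

In the homotopy category, the left square shows that $\gamma_J$ has a right
inverse, and the right square shows that $\pr\circ\gamma_J$ is invertible.
Hence $\gamma_J$ is invertible, and so is $\pr$. The result follows from~(M1).
\end{proof}

\begin{coro}\label{cor:p}
We have $p^*(\WQ)\subset\WR$.
\end{coro}

\begin{proof}
By paragraph~\ref{par:loc}, it suffices to show that a trivial fibration
$f:X\to Y$ of $\pref{\Theta_n}$ is a weak equivalence. Lifting against
$\varnothing\to Y$ gives a section $s$ of $f$. Lifting against
$X\amalg X\to X\times t^*J$ then gives a homotopy from $sf$ to the identity. By
the proposition and~(M4), $s$ is inverse to $f$ in the homotopy category, and
(M1) applies.
\end{proof}

\section{The comparison theorems}\label{sec:comp}

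We deduce from Corollary~\ref{cor:p} the identification of the simplicial
completion, and then the two Quillen equivalences.

\begin{paragr}\label{par:box}
For every presheaf $X$ on $\Theta_n$, the projection $X\bx\Delta_k\to p^*X$ is
a vertical equivalence. Corollary~\ref{cor:p} therefore implies that
$v\bx\Delta_k$ is in $\WR$ for every $v$ in $\WQ$ and every $k\ge0$.
\end{paragr}

\begin{thm}[Ara]\label{thm:compl}
The localizer $\WR$ is equal to the simplicial completion $\W_\Delta$
of~$\WQ$.
\end{thm}

\begin{proof}
The projections $Z\times q^*\Delta_1\to Z$ are vertical equivalences. The
class $\Whor$ lies in $\WR$ by paragraph~\ref{par:box} and
Lemma~\ref{lem:Reedy}, applied to the identity functor with $A=\Delta$,
$B=\Theta_n$ and $\V=\WQ$. Hence $\W_\Delta\subset\WR$.

Conversely, let $\V$ be the accessible localizer generated by
$p^*(\clI_n\cup\{j\}\cup\clJ_n)$ and by the projections
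$Z\times q^*\Delta_1\to Z$ with $Z$ representable. It is contained in
$\W_\Delta$, since $p^*(\WQ)\subset\Whor$. There is a homotopy
$\Delta_k\times\Delta_1\to\Delta_k$ from a constant map to the identity, so
$T\bx\Delta_k\to T\bx\Delta_0$ is in $\V$ for all $T$ and $k$, by (M4)
and~(M1). Corollary~\ref{cor:vert}, applied to the identity functor, gives
$\Wvert\subset\V$. Thus $\WR\subset\V\subset\W_\Delta$.
\end{proof}

\begin{paragr}\label{par:res}
A \emph{cosimplicial $\WQ$-resolution} is a cosimplicial object $D$ of
$\pref{\Theta_n}$ such that $D_0\amalg D_0\to D_1$ is a monomorphism and every
projection $X\times D_k\to X$ is in $\WQ$. By paragraph~\ref{par:J},
$t^*\Dt_\bullet$ is an example.

Given such a $D$, let
\[
\Real_D:\pref{\Theta_n\times\Delta}\to\pref{\Theta_n}
\quad\text{and}\quad
E_D:\pref{\Theta_n\times\Delta}\to\pref{\Theta_n\times\Delta}
\]
be the colimit-preserving functors defined on representable presheaves by
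\[
\Real_D(T\bx\Delta_k)=T\times D_k
\quad\text{and}\quad
E_D(T\bx\Delta_k)=(T\times D_k)\bx\Delta_k .
\]
The right adjoint of $\Real_D$ is denoted by $\Sing_D$. We have
$\Real_D(p^*X)=X\times D_0$, and
\[
\Real_D(Z)_U=Z_{U,\bullet}\otimes D_\bullet(U),\qquad
E_D(Z)_{U,l}=Z_{U,\bullet}\otimes
\bigl(D_\bullet(U)\times\Hom(\Delta_l,\Delta_\bullet)\bigr).
\]
In each of these three formulas, the two sides preserve colimits and agree on
representable presheaves. By Lemma~\ref{lem:mono}, both $\Real_D$ and $E_D$
preserve monomorphisms.
\end{paragr}

\begin{prop}\label{prop:real}
For every cosimplicial $\WQ$-resolution $D$, the functor $\Real_D$ sends $\WR$
into $\WQ$.
\end{prop}

\begin{proof}
The morphisms $T\times D_k\to T\times D_0$ are in $\WQ$ by the 2-out-of-3
property. By Corollary~\ref{cor:vert}, the class $\Real_D^{-1}(\WQ)$ contains
$\Wvert$. In particular, it contains the trivial fibrations and is a localizer.
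It also contains $p^*(\WQ)$, because $\Real_D(p^*X)=X\times D_0\to X$ is a
natural weak equivalence. It thus contains all the generators of $\WR$.
\end{proof}

\begin{thm}[Ara]\label{thm:Quillen}
Give $\pref{\Theta_n}$ and $\pref{\Theta_n\times\Delta}$ the model structures
associated to $\WQ$ and $\WR$. For every cosimplicial $\WQ$-resolution $D$,
and in particular for $D=t^*\Dt_\bullet$, both adjunctions
\[
p^*:\pref{\Theta_n}\rightleftarrows\pref{\Theta_n\times\Delta}:i_0^*
\qquad\text{and}\qquad
\Real_D:\pref{\Theta_n\times\Delta}\rightleftarrows\pref{\Theta_n}:\Sing_D
\]
are Quillen equivalences.
\end{thm}

\begin{proof}
The functors $p^*$ and $\Real_D$ preserve monomorphisms, and they preserve weak
equivalences by Corollary~\ref{cor:p} and Proposition~\ref{prop:real}. They
are therefore left Quillen functors, and it suffices to show that they induce
quasi-inverse functors between the homotopy categories. We already have a
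natural weak equivalence $\Real_D\,p^*\to\id$. For the other composite,
consider the natural transformations
\[ \id\longleftarrow E_D\longrightarrow p^*\Real_D \]
given on representable presheaves by the projections
\[
T\bx\Delta_k\longleftarrow(T\times D_k)\bx\Delta_k\longrightarrow
(T\times D_k)\bx\Delta_0 .
\]
The left projection is in $\WR$ by paragraph~\ref{par:box}, and the right one
is a vertical equivalence. The three functors preserve colimits and
monomorphisms. By Lemma~\ref{lem:ind} for $A=\Theta_n\times\Delta$, both
transformations are natural weak equivalences.
\end{proof}

\begin{rem}
For $n=1$, the localizer $\W_{\mathrm{QCat}_1}$ is that of Joyal's model
structure (see \cite[Theorem~5.20]{Ara}), and the choice $D=\Dt_\bullet$ gives
the two Quillen equivalences of~\cite{JT}. For any $n$, the proofs above remain
valid when $\clJ_n$ is replaced by an arbitrary set of morphisms of
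$\pref{\Theta_n}$ in the definitions of both localizers.
\end{rem}

\begin{rem}
By Theorem~\ref{thm:Quillen}, the product-preserving functor $p^*$ preserves
and reflects weak equivalences. One can then transfer Rezk's theorem to
$\pref{\Theta_n}$, as in \cite[Corollary~8.5]{Ara}, and conclude that the model
category of $n$-quasi-categories is cartesian. This application still depends
on Rezk's theorem, which we have not reproved. Theorems~\ref{thm:compl}
and~\ref{thm:Quillen} are independent of it.
\end{rem}

\end{document}
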